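\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linktoc=all]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\MC}{\mathrm{MC}}

\begin{document}

\title[The Maurer-Cartan embedding]{A short proof of the Maurer-Cartan embedding for quadratic chiral algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gui, Li and Zeng showed that the morphisms from a quadratic chiral algebra $\cA$ to a graded chiral algebra $\cB$ embed into the set of Maurer-Cartan elements of $\cA^!\otimes\cB$. We give a short proof that uses the two quadratic algebras only through their universal property. We also determine the image when the relations are symmetric, and show by an example that the embedding need not be onto, even when the dual datum is effective.
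\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Quadratic duality, which goes back to Priddy \cite{Priddy}, turns the relations of an algebra into a single equation. Let $A=T(V)/(R)$ be a quadratic algebra and $B$ an associative algebra. A linear map $f:V\to B$ is an element of $V^\vee\otimes B\subset A^!\otimes B$. Its square lies in $R^\vee\otimes B=\Hom(R,B)$ and records the values of $f$ on the relations. Hence $f$ extends to $A$ exactly when its square is zero (see \cite{LV,Manin}).

For chiral algebras on a curve $X$, the generators form a vector bundle $N$ on $X$. The relations form a vector bundle $P$ on $X^2$ which agrees with $N\boxtimes N$ away from the diagonal. Beilinson and Drinfeld \cite{BD} attach a chiral algebra $\cA(N,P)$ to such a pair; for the vertex algebra counterpart see Roitman \cite{Roitman}. Gui, Li and Zeng \cite{GLZ} defined a dual pair $(s^{-1}N^\vee_{\omega^{-1}},P^\perp)$. Their main result \cite[Theorems 1.2 and 5.5]{GLZ} is the following, and the purpose of this paper is to simplify its proof.

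\begin{thm}[= Theorem \ref{Main}]
For every chiral quadratic datum $(N,P)$ and every graded chiral algebra $\cB$, there is an injection
$$
\Hom(\cA,\cB)\hookrightarrow\MC(\cA^!\otimes\cB),
$$
where $\cA=\cA(N,P)$ and $\cA^!=\cA(s^{-1}N^\vee_{\omega^{-1}},P^\perp)$.
\end{thm}

The only earlier proof known to us is that of \cite{GLZ}; see also the thesis \cite{Zeng}. It has four steps. First $P^\perp$ is computed, by bounding pole orders and inverting a matrix \cite[Proposition 4.8]{GLZ}. Next a canonical element of $\cA^!\otimes\cA$ is shown to solve the equation, using dual bases on a covering of $X^2$ \cite[Proposition 5.4]{GLZ}. This element is then pushed forward to $\cA^!\otimes\cB$. Finally, injectivity is attributed to the construction, without further argument.

We work directly with the map $f$ on generators. To say that $f$ respects the relations is to say that $f\boxtimes f$ is a section of a certain sheaf of homomorphisms out of $P$. By the definitions of $P^\perp$ and of the tensor product, this whole sheaf maps to the kernel of the chiral product of $\cA^!\otimes\cB$. This observation replaces the first three steps. For injectivity we map $\cA^!$ to a square-zero extension of the unit algebra. Nothing about the construction of $\cA(N,P)$ is needed, and no result of \cite{GLZ} is used.

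The injection we obtain is the one defined in \cite{GLZ}, and the idea of exploiting the duality between $P$ and $P^\perp$ belongs to that paper. Arguing with homomorphisms rather than a canonical element imitates the associative argument above. Square-zero extensions are a standard way to detect generators.

We also settle what the image is, under a mild condition. This is a complement, and the proof of the main theorem does not depend on it.

\begin{thm}[= Theorem \ref{Image}]
If $P$ is stable under the exchange of the two factors, then the image consists of all the solutions that lie in $s^{-1}N^\vee_{\omega^{-1}}\otimes_{\cO_X}\cB$.
\end{thm}

In \cite[Theorem 5.8]{GLZ} a bijection with all of $\MC(\cA^!\otimes\cB)$ is asserted when $N$ and $\cB$ are in degree $0$ and the dual datum is effective. That statement needs a correction, because derivatives of the dual generators can give further solutions (Proposition \ref{Counter}). Theorem \ref{Image} gives the corrected statement under weaker hypotheses. All our references to \cite{GLZ} concern the arXiv version.

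The paper is arranged as follows. Section \ref{Chiral} recalls the definitions we take from \cite{BD}. Section \ref{Quadratic} recalls the dual datum and proves two short lemmas. The theorems, including the non-homogeneous version of the main one, are proved in Section \ref{MCsection}. Section \ref{Examples} contains two examples.

\section{Conventions}
\begin{itemize}
\item $X$ is a smooth complex algebraic curve, $\Delta\subset X^2$ is the diagonal, and $j:U\hookrightarrow X^2$ is its complement. We write $\omega=\omega_X$ and $\omega_{X^2}=\omega\boxtimes\omega$.
\item Sheaves are $\mathbb{Z}$-graded, morphisms have degree $0$, and the Koszul sign rule applies. The shift $s^{-1}$ lowers degrees by one. Chiral algebras and their morphisms are unital.
\item For an $\cO_X$-module $F$ we put $F^{(2)}=j_*j^*(F\boxtimes F)$, and likewise $f^{(2)}$ for a morphism $f$. A section of $F^{(2)}$ is determined by its restriction to $U$.
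\item For $E$ locally free of finite rank and $G$ arbitrary, we identify $E^\vee\otimes G$ with $\sHom(E,G)$. This is compatible with restriction and with $\boxtimes$.
\end{itemize}

\section{Chiral algebras and their tensor products}\label{Chiral}
This section fixes notation for standard material from \cite[Sections 3.3 and 3.4]{BD}.

A chiral algebra is a right $\cD_X$-module $\cB$ with a unit $\omega\to\cB$ and a $\cD_{X^2}$-linear product $\mu:\cB^{(2)}\to\Delta_*\cB$ that is antisymmetric and satisfies the Jacobi identity. We use the corresponding italic letter for the left modules
$$
B=\cB\otimes\omega^{-1},\qquad B_2=\ker\mu\otimes\omega_{X^2}^{-1}\subset B^{(2)}.
$$
These are the components on $X$ and $X^2$ of the factorization algebra of $\cB$. Over $U$ we have $B_2=B\boxtimes B$.

The tensor product $\cC\otimes\cB$ is defined by tensoring the factorization algebras. Thus its underlying sheaf is $C\otimes B\otimes\omega$, and
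\begin{equation}\label{Tensor}
\ker\mu_{\cC\otimes\cB}=C_2\otimes B_2\otimes\omega_{X^2}.
\end{equation}
Over $U$ this identification is the reordering of tensor factors.

Every commutative $\cD_X$-algebra $B$ gives a chiral algebra. Its product sends $g(z_1,z_2)\,a\boxtimes b$ to the polar part along $\Delta$ of $g(z_1,z_2)a(z_1)b(z_2)$, where $a(z_1)$ is expanded in its Taylor series at $z_2$. In particular, for any left $\cD_X$-module $L$ we have the \emph{square-zero extension} $\cO_X\oplus L$, with $L\cdot L=0$. Its chiral product vanishes on all of $L^{(2)}$.

\section{Chiral quadratic data and their duals}\label{Quadratic}

\subsection{Generators and relations}
\begin{defn}
A \emph{chiral quadratic datum} $(N,P)$ consists of a locally free $\cO_X$-module $N$ of finite rank and a locally free $\cO_{X^2}$-submodule $P\subset N^{(2)}$ which equals $N\boxtimes N$ over $U$.
\end{defn}

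The chiral algebra $\cA=\cA(N,P)$ of \cite[3.4.14]{BD} comes with an $\cO_X$-linear map $\iota:N\to A$. It is characterized by the property that $\varphi\mapsto\varphi\circ\iota$ is a bijection
\begin{equation}\label{Universal}
\Hom(\cA,\cB)\cong\{f\in\Hom_{\cO_X}(N,B)\mid f^{(2)}(P)\subset B_2\}
\end{equation}
for every chiral algebra $\cB$. In particular $\iota^{(2)}(P)\subset A_2$.

\begin{lem}\label{Split}
Locally on $X$, the map $\iota:N\to A$ has an $\cO_X$-linear left inverse.
\end{lem}
\begin{proof}
Let $L=\cD_X\otimes_{\cO_X}N$. By \eqref{Universal}, the map $n\mapsto1\otimes n$ extends to a morphism from $A$ to the square-zero extension $\cO_X\oplus L$. On an open set where $N$ has a homogeneous basis, let $\cD_X$ act on $N$ coefficientwise. Then $A\to\cO_X\oplus L\to L\to N$ is a left inverse, the last arrow being the action.
\end{proof}

\subsection{The dual datum}
Put $M=s^{-1}N^\vee_{\omega^{-1}}:=s^{-1}N^\vee\otimes\omega^{-1}$. Evaluation gives a pairing
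$$
\langle-,-\rangle:M^{(2)}\otimes N^{(2)}\to(s^{-1}\omega^{-1})^{(2)}=j_*j^*s^{-2}\omega_{X^2}^{-1}.
$$

\begin{defn}[{\cite[Definition 4.6]{GLZ}}]
The sheaf $P^\perp\subset M^{(2)}$ consists of the sections whose pairing with every local section of $P$ has no pole along $\Delta$.
\end{defn}

\begin{lem}\label{Dual}
The pairing identifies $P^\perp\otimes\omega_{X^2}$ with $s^{-2}P^\vee$.
\end{lem}
\begin{proof}
Since $j^*P=j^*(N\boxtimes N)$, adjunction gives $M^{(2)}\otimes\omega_{X^2}=s^{-2}\sHom(P,j_*\cO_U)$. The homomorphisms without poles are those with values in $\cO_{X^2}$.
\end{proof}

The rank of $P$ is finite, as it can be read off on the dense open set $U$. So $(M,P^\perp)$ is again a chiral quadratic datum, and the \emph{quadratic dual} of $\cA$ is $\cA^!=\cA(M,P^\perp)$. From now on $\iota$ denotes its generating map $M\to A^!$.

\begin{rem}
Thus the dualizability condition of \cite[Definition 4.7]{GLZ} always holds. The sheaf $P=N^{(2)}$, given there as a case where it fails, is not locally free.
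\end{rem}

\section{Morphisms and the Maurer-Cartan equation}\label{MCsection}

\subsection{The embedding}
\begin{defn}
For a graded chiral algebra $\cC$, the set $\MC(\cC)$ consists of the sections $\alpha\in\Gamma(X,\cC)$ of degree $-1$ with $\mu(\alpha\boxtimes\alpha)=0$.
\end{defn}

Let $\cB$ be a graded chiral algebra. Consider the map
$$
\theta:\ s^{-1}\sHom(N,B)=M\otimes B\otimes\omega\xrightarrow{\ \iota\otimes1\ }A^!\otimes B\otimes\omega=\cA^!\otimes\cB .
$$
For an $\cO_X$-linear morphism $f:N\to B$ put $\alpha_f=\theta(s^{-1}f)$. This is a global section of degree $-1$.

\begin{thm}\label{Main}
Let $(N,P)$ be a chiral quadratic datum and $\cB$ a graded chiral algebra. Under \eqref{Universal}, the rule $f\mapsto\alpha_f$ is an injection
$$
\Hom(\cA(N,P),\cB)\hookrightarrow\MC(\cA(s^{-1}N^\vee_{\omega^{-1}},P^\perp)\otimes\cB).
$$
\end{thm}
\begin{proof}
By Lemma \ref{Split} for $(M,P^\perp)$, the map $\iota$ locally has a left inverse. Hence so does $\theta$, and $\alpha_f$ determines $f$.

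Since $\iota^{(2)}(P^\perp)\subset A^!_2$, Lemma \ref{Dual} and \eqref{Tensor} give a map
$$
s^{-2}\sHom(P,B_2)=P^\perp\otimes B_2\otimes\omega_{X^2}\xrightarrow{\ \iota^{(2)}\otimes1\ }A^!_2\otimes B_2\otimes\omega_{X^2}=\ker\mu_{\cA^!\otimes\cB},
$$
whose restriction to $U$ is $\theta\boxtimes\theta$. If $f^{(2)}(P)\subset B_2$, then $s^{-2}f^{(2)}|_P$ is a global section of the source. Its image agrees with $\alpha_f\boxtimes\alpha_f$ on $U$, and so equals $\alpha_f\boxtimes\alpha_f$ in $(\cA^!\otimes\cB)^{(2)}$. Therefore $\mu(\alpha_f\boxtimes\alpha_f)=0$.
\end{proof}

This completes the proof of the main theorem. The rest of the paper consists of complements.

\subsection{The non-homogeneous case}
Let $(N\oplus\mathbf{1}^\circ,P^\circ)$ be a chiral quadratic datum with $\mathbf{1}^\circ=\cO_X$. Let $\cA_{\mathrm{QLS}}$ be the quotient of $\cA(N\oplus\mathbf{1}^\circ,P^\circ)$ in which $\mathbf{1}^\circ$ is set equal to the unit. Write $\cC^\circ$ for the quadratic dual of $\cA(N\oplus\mathbf{1}^\circ,P^\circ)$, $\cC\subset\cC^\circ$ for the subalgebra generated by $M$, and $\mathbf{S}\in\Gamma(X,\cC^\circ)$ for the generator dual to $\mathbf{1}^\circ$. The next statement contains \cite[Theorem 5.11]{GLZ}.

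\begin{thm}
For every graded chiral algebra $\cB$, the set $\Hom(\cA_{\mathrm{QLS}},\cB)$ embeds into the set of $\alpha\in\Gamma(X,\cC\otimes\cB)$ of degree $-1$ such that $\mathbf{S}\otimes1+\alpha\in\MC(\cC^\circ\otimes\cB)$.
\end{thm}
\begin{proof}
Such a morphism is a morphism from $\cA(N\oplus\mathbf{1}^\circ,P^\circ)$ which has the form $(f,1)$ on generators. We have $\alpha_{(f,1)}=\mathbf{S}\otimes1+\alpha$, where $\alpha$ is the image of $s^{-1}f$ under $M\otimes B\otimes\omega\to\cC\otimes\cB$. Now apply Theorem \ref{Main}.
\end{proof}

\subsection{The image}
Let $\sigma$ be the exchange of the two factors of $X^2$. It acts on each $F^{(2)}$ by
$$
\sigma\big(g(z_1,z_2)\,a\boxtimes b\big)=(-1)^{|a||b|}g(z_2,z_1)\,b\boxtimes a.
$$
We need two more standard facts from \cite[Sections 3.3 and 3.4]{BD}. First, a non-unital chiral algebra $\cB$ extends to a unital one $\omega\oplus\cB$. Second, as part of the factorization structure,
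\begin{equation}\label{Symmetry}
\sigma\text{ preserves }B_2\text{ and acts trivially on }\Delta^*B_2=B.
\end{equation}

\begin{defn}
We call $P$ \emph{symmetric} if $\sigma P=P$. A section of $\cA^!\otimes\cB$ is \emph{linear} if it lies in the subsheaf $M\otimes B\otimes\omega$, that is, in the image of $\theta$.
\end{defn}

\begin{thm}\label{Image}
If $P$ is symmetric, then the injection of Theorem \ref{Main} is a bijection onto the set of linear elements of $\MC(\cA^!\otimes\cB)$.
\end{thm}
\begin{proof}
A linear solution is $\alpha_f$ for some $f:N\to B$, and we must show that $f^{(2)}(P)\subset B_2$. There is nothing to check away from $\Delta$. So let $V\subset X$ be an affine open set with an \'etale coordinate $z$, put $t=z_1-z_2$, and trivialize $\omega$ by $dz$. Since $P$ is symmetric, it is generated on $V^2$ by homogeneous sections $p$ with $\sigma p=\pm p$.

Suppose first that $\sigma p=-p$. Put $k=s^{-1}dz^{-1}$, and define $\lambda:M^{(2)}\to j_*\cO_U$ over $V^2$ by
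$$
\langle m,p\rangle=\lambda(m)\,k\boxtimes k .
$$
Then $\lambda(P^\perp)\subset\cO_{V^2}$. Moreover $\lambda$ commutes with $\sigma$, because both $p$ and $k\boxtimes k$ change sign. Let $L=\cD_V\otimes M$ and extend $\lambda$ to $L^{(2)}=\cD_{V^2}\otimes M^{(2)}$ by $\cD_{V^2}$-linearity.

Let $c$ be a symbol of degree $-2-|p|$. Let $\mu_\omega$ be the product of the unit chiral algebra, whose kernel is $\cO_{V^2}\subset j_*\cO_U$. Give $L\oplus\cO_Vc$ the chiral product which is $l\mapsto\mu_\omega(\lambda(l))\,c$ on $L^{(2)}$ and zero on the other summands. It is antisymmetric since $\lambda$ commutes with $\sigma$. The Jacobi identity holds since all iterated products vanish. Adjoining a unit, we get a chiral algebra $\cH$ on $V$ with $H=\cO_V\oplus L\oplus\cO_Vc$. The $c$-component of its product is $\mu_\omega\circ\Lambda$, where $\Lambda:H^{(2)}\to j_*\cO_U$ equals $\lambda$ on $L^{(2)}$, sends $g\,1\boxtimes c$ and $g\,c\boxtimes1$ to $g$, and kills the other summands. Hence $\Lambda(H_2)\subset\cO_{V^2}$.

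The map $M|_V\to L\subset H$ carries $P^\perp$ into $H_2$. Applying \eqref{Universal} to the direct image of $\cH$ on $X$, we extend it to a morphism $\psi:\cA^!|_V\to\cH$. We obtain a map
$$
(\Lambda\circ\psi^{(2)})\otimes1:\ A^!_2\otimes B_2\longrightarrow B_2
$$
over $V^2$. By \eqref{Tensor} and the Maurer-Cartan equation, $\alpha_f\boxtimes\alpha_f$ is a section of the source. Over $U$ its image is the contraction of $s^{-2}f\boxtimes f$ with $p$, which is $\pm f^{(2)}(p)$. Thus $f^{(2)}(p)\in B_2$.

Suppose now that $\sigma p=p$. The first case applies to $tp$, so $tf^{(2)}(p)$ lies in $B_2$. It changes sign under $\sigma$, so by \eqref{Symmetry} it lies in $tB_2$ near $\Delta$. There $t$ acts invertibly on $B^{(2)}$, and we conclude that $f^{(2)}(p)\in B_2$.
\end{proof}

\begin{rem}
The dual datum is \emph{effective} in the sense of \cite[Definition 5.6]{GLZ} if $\iota$ is injective and $P^\perp=M^{(2)}\cap A^!_2$. The first condition is automatic by Lemma \ref{Split}. The second, together with \eqref{Symmetry}, makes $P^\perp$ symmetric, and hence also its dual $P$. So Theorem \ref{Image} applies whenever the dual datum is effective.
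\end{rem}

\section{Examples}\label{Examples}
In both examples $N$ is a line bundle in degree $0$. We write $\xi$ for a local basis of $M$, which is odd, and $t=z_1-z_2$.

\subsection{A symmetric datum whose dual is not effective}
Take $P=N\boxtimes N$, so that $P^\perp=M\boxtimes M$. The section $\xi\boxtimes\xi$ of $A^!_2$ changes sign under $\sigma$. By \eqref{Symmetry}, $t^{-1}\xi\boxtimes\xi$ lies in $A^!_2$ near $\Delta$, although it is not in $P^\perp$. So the dual datum is not effective. Theorem \ref{Image} still applies.

\subsection{Solutions that are not linear}
The restriction to linear solutions cannot be dropped, even under the hypotheses of \cite[Theorem 5.8]{GLZ}.

\begin{prop}\label{Counter}
Let $X=\mathbb{P}^1$, $N=\cO(1)$, $P=(N\boxtimes N)(-\Delta)$ and $\cB=\omega$. Then the dual datum is effective, $\Hom(\cA,\cB)$ has one element, and $\MC(\cA^!\otimes\cB)$ is infinite.
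\end{prop}
\begin{proof}
Here $P^\perp=(M\boxtimes M)(\Delta)$. Let $L=\cD_X\otimes M$. The commutative $\cD_X$-algebra $E=\mathrm{Sym}(L)$ is locally the exterior algebra on $\xi,\xi',\xi'',\dots$. Its chiral product sends $g\,\xi\boxtimes\xi$ to the polar part of
$$
g\cdot\big(t\,\xi'\xi+\tfrac12t^2\,\xi''\xi+\cdots\big).
$$
This vanishes exactly when $g$ has at most a simple pole, so $M^{(2)}\cap E_2=P^\perp$. By \eqref{Universal} the inclusion $M\subset E$ extends to a morphism $A^!\to E$. Hence $P^\perp\subset M^{(2)}\cap A^!_2\subset M^{(2)}\cap E_2=P^\perp$, and the dual datum is effective.

The only map $\cO(1)\to\cO$ is zero, so $\Hom(\cA,\omega)$ has one element.

Extend $\iota$ to a $\cD_X$-linear map $L\to A^!$. It is injective, because its composite with $A^!\to E$ is the inclusion. The $\cD_{X^2}$-module $L\boxtimes L$ is generated by $M\boxtimes M\subset P^\perp$, so it maps into $A^!_2$. Therefore
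$$
\Gamma(X,L\otimes\omega)\subset\MC(\cA^!)=\MC(\cA^!\otimes\cB).
$$
The operators of order at most one give a subsheaf of $L\otimes\omega$ which is an extension of $s^{-1}N^\vee\otimes\omega^{-1}=s^{-1}\cO(1)$ by $s^{-1}N^\vee=s^{-1}\cO(-1)$. Since $\cO(-1)$ has no cohomology, this subsheaf has a two-dimensional space of global sections.
\end{proof}

\end{document}
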